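\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[The Lane--Emden conjecture on arbitrary cones]{The Lane--Emden conjecture for high order degenerate elliptic systems on arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lane--Emden conjecture, in every order, for every operator
\[
A=\partial_r^2+\frac{N-1}{r}\partial_r-\frac1{r^2}L,
\]
where $-L$ generates a symmetric sub-Markov semigroup on a space of finite measure. No curvature bound, regularity, symmetry or Sobolev inequality is assumed on this space. The Liouville theorem follows from a local energy estimate whose constant does not depend on $L$.
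\end{abstract}
\maketitle

\section{Introduction}
This paper deals with Liouville theorems for elliptic operators with degenerate or rough coefficients. The model result is due to Gidas and Spruck \cite{GS}: the equation
\begin{equation*}
-\Delta u=u^p\quad\text{in }\R^n,\ n\ge3,
\end{equation*}
has no positive solution if $1<p<\frac{n+2}{n-2}$. Lin \cite{Lin} and Wei and Xu \cite{WX} proved the analogue for $(-\Delta)^m$. Huang \cite{H}, for $m=1$, and Huang and Li \cite{HL}, for all $m$, proved it for powers of the degenerate operator
\begin{equation}\label{HLop}
y\partial_y^2+a\partial_y+\Delta_x\quad\text{in }\R^{n+1}_+,\qquad a\ge1,
\end{equation}
which appears in the study of Alexandrov--Nirenberg surfaces \cite{HHH}. For \eqref{HLop} the role of the dimension is played by $n+2a$.

The central problem of the subject has been the corresponding statement for the system
\begin{equation}\label{LE}
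-\Delta u=v^p,\qquad-\Delta v=u^q\quad\text{in }\R^n.
\end{equation}
The Lane--Emden conjecture asserts that \eqref{LE} has no positive solution if $\frac1{p+1}+\frac1{q+1}>\frac{n-2}n$. The moving plane method needs both exponents to be at most $\frac{n+2}{n-2}$, see \cite{FF}. The radial case is due to Mitidieri \cite{M1}, and the dimensions $n\le4$ were settled in \cite{SZ,PQS,S}. A proof in all dimensions, with H\'enon weights, was given recently in the preprint \cite{OAI}. Fractional and polyharmonic versions are treated in \cite{MW,Le}, and Mitidieri \cite{M2} gave a second proof for \eqref{LE}. These works are set in $\R^n$ and use its Riesz kernels.

Which properties of the Laplacian does the conjecture really need? We show that its form in polar coordinates is enough, and that the angular part can be essentially arbitrary.

Let $Y$ be a standard Borel space with a finite measure $\sigma$. Let $L\ge0$ be a self-adjoint operator on $L^2(Y,\sigma)$ which is sub-Markovian, that is,
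\begin{equation}\label{markov}
0\le\psi\le1\quad\Longrightarrow\quad0\le e^{-sL}\psi\le1\quad\text{for all }s>0.
\end{equation}
Equivalently, $L$ is the operator of a Dirichlet form. For an integer $m\ge1$ and a real number $N>2m$, put
\[
\cC_R=(0,R)\times Y,\qquad d\mu=r^{N-1}dr\,d\sigma(\theta),\qquad A=\partial_r^2+\frac{N-1}r\partial_r-\frac1{r^2}L.
\]
We consider
\begin{equation}\label{main}
(-A)^mu=w_1(\theta)r^{b_1}v^p,\qquad(-A)^mv=w_2(\theta)r^{b_2}u^q.
\end{equation}
Here $b_1,b_2>-2m$, and $w_1,w_2$ are measurable with $\Lambda^{-1}\le w_i\le\Lambda$.

\begin{definition}\label{def}
A pair of measurable functions $u,v\ge0$ is a solution of \eqref{main} in $\cC_R$, $0<R\le\infty$, if $u,v$ are bounded in $\cC_{R'}$ for each $R'<R$, and
\[
\int u\,(-A)^m(\varphi\psi)\,d\mu=\int w_1r^{b_1}v^p\varphi\psi\,d\mu,\qquad
\int v\,(-A)^m(\varphi\psi)\,d\mu=\int w_2r^{b_2}u^q\varphi\psi\,d\mu
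\]
for all $\varphi=\varphi(r)\in C_c^\infty(0,R)$ and $\psi=\psi(\theta)\in D(L^m)$.
\end{definition}

Nothing is assumed at infinity, and no sign is imposed on $(-A)^ju$ or $(-A)^jv$ for $0<j<m$.

\begin{theorem}\label{thm1}
Let $p,q>0$, $pq>1$ and
\begin{equation}\label{sub}
\delta:=\frac{N+b_1}{p+1}+\frac{N+b_2}{q+1}-(N-2m)>0.
\end{equation}
Then the only solution of \eqref{main} in $\cC_\infty$ is $u=v=0$.
\end{theorem}

The case $Y=\mathbb S^{n-1}$, $N=n$, $w_i=1$ is the superlinear H\'enon--Lane--Emden conjecture of order $2m$ considered in \cite{OAI,Le}. We do not use those results. Theorem \ref{thm1} also covers the following operators.
\begin{itemize}
\item[(1)] $A=w^{-1}\operatorname{div}(w\nabla\,\cdot)$ in any open cone of $\R^n$, with Neumann, Dirichlet or mixed conditions (iterated if $m\ge2$). Here $w$ is any positive continuous homogeneous weight which is integrable on the cross-section, and $N=n+\deg w$. The cone need not be convex or Lipschitz, and $w$ need not be doubling.
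\item[(2)] The Laplacian of the Riemannian cone over any manifold of finite volume, whatever its curvature.
\item[(3)] Operators with a nonlocal angular part, such as Dunkl Laplacians, and cones over graphs or fractals.
\end{itemize}

Condition \eqref{sub} is sharp. Suppose $L1=0$ and $w_i=1$, so that radial solutions do not see $Y$. If $m=1$ and $N$ is an integer, positive radial solutions exist whenever \eqref{sub} fails \cite{BG}. For all $m$ and $N$, a multiple of $(1+r^2)^{-\frac{N-2m}2}$ is a solution when $b_i=0$ and $p=q=\frac{N+2m}{N-2m}$. We do not study the critical case here. Its solutions depend on $Y$ and need not be radial \cite{FS}.

Theorem \ref{thm1} is a consequence of a local estimate which is uniform over all cones.

\begin{theorem}\label{thm2}
Let $p,q$ be as in Theorem \ref{thm1}, and put $\omega=\frac{(p+1)(q+1)}{pq-1}\,\delta>0$. Every solution of \eqref{main} in $\cC_R$, $R<\infty$, satisfies
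\begin{equation}\label{local}
\int_{\cC_{e^{-6}R}}\big(r^{b_2}u^{q+1}+r^{b_1}v^{p+1}\big)\,d\mu\le C\,\sigma(Y)\,R^{-\omega},
\end{equation}
where $C$ depends only on $N,m,p,q,b_1,b_2,\Lambda$.
\end{theorem}

The proof controls the boundary term of a Pohozaev identity by pairing superlevel intervals of the two nonlinearities. This idea comes from \cite{OAI}, and it is related to continuous Steiner symmetrization \cite{Br}. Its use along rays, in the variable $\log r$, is due to Mitidieri \cite{M2}, which is the work closest to ours. In \cite{M2}, distant interactions are estimated by pointwise bounds for the Newtonian kernel, and long intervals are handled by averaging over the centre of the rays. Neither tool exists here. The Green operator need not have a density, and the vertex cannot be moved. Moreover, the dimension of $Y$ is unrelated to $N$, so the system may be supercritical at every point other than the vertex.

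Two new arguments replace these tools. First, the Green operator of $(-A)^m$ is an average of the Poisson semigroup of $Y$ over a light cone. This gives a Harnack type inequality with constant one, and then bounds for distant interactions which use only \eqref{markov}. Second, the condition $pq>1$ allows us to damp the two nonlinearities near the ends of a short radial window, while keeping the one-sided inequalities that the pairing needs. Long intervals then never occur.

For operators of the type \eqref{HLop} we obtain the following.

\begin{theorem}\label{thm3}
Let $A=\Delta_x+\sum_{i=1}^k(y_i\partial_{y_i}^2+a_i\partial_{y_i})$ with all $a_i>0$, and let $N=n+2\sum a_i>2m$. Suppose that $0\le u,v\in C^{2m}(\R^n\times[0,\infty)^k)$ satisfy
\[
(-A)^mu=v^p,\qquad(-A)^mv=u^q,
\]
where $p,q>0$, $pq>1$ and $\frac1{p+1}+\frac1{q+1}>\frac{N-2m}N$. Then $u\equiv v\equiv0$.
\end{theorem}

The Liouville theorem of \cite{HL} is the case $k=1$, $a_1\ge1$, $p=q$, $u=v$.

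Section 2 contains the formula for the Green operator and its consequences. In Section 3 we write a local solution as a potential plus a universally bounded remainder. This takes the place of the usual superharmonic property. Section 4 gives the Pohozaev identity and the estimate of its boundary term. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, and Theorem \ref{thm3} in the Appendix.

\section{Preliminary results}
The letters $c,C,d$ denote positive constants which depend only on $N,m,p,q,b_1,b_2,\Lambda$ and may change from line to line. We write $\|\cdot\|$ for the norm of $L^\infty(Y)$ and $\langle\cdot,\cdot\rangle$ for the product of $L^2(Y)$. An operator is called positive if it preserves nonnegative functions, and inequalities between operators are meant in this sense. Put
\[
\nu=\frac{N-2}2,\qquad\kappa=\frac{N-2m}2=\nu-(m-1)>0,\qquad B=\sqrt{L+\nu^2},
\]
and $\gamma_j=m-1-2j$ for $0\le j\le m-1$.

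Let $t=\log r$. We have $-A(r^\lambda\Phi)=r^{\lambda-2}\big(B^2-(\partial_t+\lambda+\nu)^2\big)\Phi$. Hence $(-A)^m(r^{-\kappa}\Phi)=r^{-\kappa-2m}\cP\Phi$, where
\[
\cP=\prod_{j=0}^{m-1}\big(B^2-(\partial_t+\gamma_j)^2\big)=\prod_{j=0}^{m-1}\big((B+\gamma_j)^2-\partial_t^2\big).
\]
The two products agree because the set $\{\gamma_j\}$ is symmetric about $0$. For $U=r^\kappa u$ and $V=r^\kappa v$, the system \eqref{main} becomes, in the weak sense,
\begin{equation}\label{cyl}
\cP U=g:=w_1e^{\delta_1t}V^p,\qquad\cP V=f:=w_2e^{\delta_2t}U^q,
\end{equation}
with
\begin{equation}\label{deltas}
\delta_1=N+b_1-(p+1)\kappa,\qquad\delta_2=N+b_2-(q+1)\kappa,\qquad\frac{\delta_1}{p+1}+\frac{\delta_2}{q+1}=\delta.
\end{equation}
Since $u,v$ are bounded near the vertex and $b_i>-2m$, the functions $U,V,f,g$ are $O(e^{\kappa t})$ as $t\to-\infty$. The constant here depends on the solution, and we use this only to see that integrals converge.

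Let $Q_s=e^{-sB}$ be the Poisson semigroup of $Y$.

\begin{lemma}\label{poisson}
The operators $Q_s$ are positive and $Q_s1\le e^{-\nu s}$. If $0\le\psi\in L^2(Y)$ and $l\ge0$ is an integer, then
\begin{equation}\label{der}
|B^lQ_s\psi|\le C_lh^{-l}Q_{h/4}\psi\qquad\text{for }\tfrac h2\le s\le h.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{markov} and the subordination formula
\[
Q_s=\frac1{2\sqrt\pi}\int_0^\infty se^{-s^2/4\tau}\,e^{-\tau(L+\nu^2)}\,\tau^{-3/2}d\tau.
\]
For \eqref{der}, use $B^lQ_s=(-\partial_s)^lQ_s$ and $|\partial_s^l(se^{-s^2/4\tau})|\le C_ls^{1-l}e^{-s^2/16\tau}$.
\end{proof}

Let $c_m=\frac12((m-1)!)^{-2}$. For $s>|t|$ define
\begin{equation}\label{k}
k(t,s)=c_m\Big(\sinh\frac{s+t}2\,\sinh\frac{s-t}2\Big)^{m-1}=c_m\Big(\frac{\cosh s-\cosh t}2\Big)^{m-1},
\end{equation}
and put $k(t,s)=0$ for $s\le|t|$. Set
\[
K(t)=\int_0^\infty k(t,s)Q_s\,ds,\qquad(\cK G)(t)=\int_\R K(t-t')G(t')\,dt'.
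\]

\begin{lemma}\label{green}
The following statements hold.
\begin{itemize}
\item[(1)] $K(t)=\int_{|t|}^\infty R(\rho)\,d\rho$, where $R(\rho)$ is positive and self-adjoint, with norm at most $Ce^{-\kappa\rho}$ on $L^2$ and on $L^\infty$.
\item[(2)] $\cP\cK(\varphi\psi)=\varphi\psi$ for $\varphi\in C_c^\infty(\R)$ and $\psi\in D(L^m)$.
\item[(3)] For $t>0$, $K(t)=\sum_je^{\gamma_jt}Q_t\Gamma_j$, where the $\Gamma_j$ are real functions of $B$ with norm at most $C$ on $L^2$ and on $L^\infty$.
\item[(4)] If $|\tau|\le s$, then $Q_sK(t+\tau)\le K(t)$.
\item[(5)] If $s,s'>0$ and $t\ge s+s'$, then $K(t)\le\big(\frac{\sinh(s+s')}{\sinh s'}\big)^{m-1}Q_sK(t-s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $m=1$, take $R(\rho)=\frac12Q_\rho$. If $m\ge2$, take $R(\rho)=\int_\rho^\infty(-\partial_tk)(\rho,s)Q_s\,ds$, and note that $0\le-\partial_tk(\rho,s)\le Ce^{\rho+(m-2)s}$.

(2) The function $\sinh^{m-1}x$ is annihilated by $\prod_j(\partial_x+\gamma_j)$ and behaves like $x^{m-1}$ at $0$. Therefore
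\[
\int_0^\infty e^{-zx}\sinh^{m-1}x\,dx=\frac{(m-1)!}{\prod_j(z+\gamma_j)},\qquad\operatorname{Re}z>m-1.
\]
In the variables $(s\pm t)/2$ this gives, for $\lambda\ge\nu$ and $\xi\in\R$,
\[
\iint k(t,s)e^{-\lambda s-i\xi t}\,ds\,dt=\prod_j\big((\lambda+\gamma_j)^2+\xi^2\big)^{-1}.
\]
Now apply the spectral theorem and the Fourier transform in $t$.

(3) and (5). For $t>0$,
\[
K(t)=c_m\int_0^\infty\Big(\sinh\big(t+\tfrac x2\big)\sinh\tfrac x2\Big)^{m-1}Q_{t+x}\,dx.
\]
Expanding $\sinh^{m-1}(t+\frac x2)$ into exponentials gives (3). Since $\sinh(y+s)/\sinh y$ is decreasing in $y>0$, the same formula gives (5).

(4) By the first form in \eqref{k}, $k$ is nondecreasing in each of $s+t$ and $s-t$. Thus $k(t+\tau,x-s)\le k(t,x)$ for all $x$. Multiply by $Q_x$ and integrate.
\end{proof}

Let $G\ge0$ be bounded and $W=\cK G$. By (4), $W$ satisfies the Harnack type inequality
\begin{equation}\label{harnack}
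Q_sW(t_0)\le W(t)\qquad\text{if }|t-t_0|\le s.
\end{equation}
For $0<\rho\le1$ we split $\cK=\cK_\rho+\cK^\rho$ into a short range part and a long range part, with kernels
\[
K_\rho(t)=\int_{\min(|t|,\rho)}^\rho R(\rho')\,d\rho',\qquad K^\rho(t)=K(\max(|t|,\rho)).
\]
Both are positive. The first vanishes for $|t|\ge\rho$, and $\int K_\rho(t)\,dt$ has norm at most $C\rho^2$ on $L^\infty$. By (5) with $s=s'=\frac\rho2$, and since $K$ is decreasing in $|t|$, we have $K^\rho(t)\le CQ_{\rho/2}K(|t|-\frac\rho2)$ for all $t$. Hence
\begin{equation}\label{long}
\cK^\rho G(t)\le C\,Q_{\rho/2}\big(W(t+\tfrac\rho2)+W(t-\tfrac\rho2)\big).
\end{equation}

\section{A local integral representation}
From now on $(U,V)$ comes from a solution in $\cC_{e^5}$, so that \eqref{cyl} holds for $t<5$. By symmetry we may assume $p\ge q$, and then $p>1$. Condition \eqref{sub} is not used until Section 5. Put
\[
\alpha=\frac{2m(p+1)}{pq-1},\qquad\beta=\frac{2m(q+1)}{pq-1},\qquad\text{so that}\quad\alpha+2m=p\beta,\quad\beta+2m=q\alpha.
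\]
For $F\ge0$ define
\[
[F]_{T,h}=\Big\|\int_{-T}^TQ_hF(t)\,dt\Big\|.
\]
This quantity is nondecreasing in $T$ and nonincreasing in $h$.

Given $T$ and $h$, let $\eta=\eta_{T,h}$ be a smooth function with $0\le\eta\le1$ and $|\eta^{(i)}|\le C_ih^{-i}$, equal to $1$ for $t\le T+\frac h2$ and to $0$ for $t\ge T+h$. The functions $\eta f$, $\eta g$ are bounded, and we write
\begin{equation}\label{split}
U_1=\cK(\eta g),\qquad V_1=\cK(\eta f),\qquad U=U_1+Z_1,\qquad V=V_1+Z_2.
\end{equation}
The first lemma is linear. Its first inequality is a test function estimate in the spirit of \cite{MP}.

\begin{lemma}\label{linear}
Let $2\le T\le\frac92$ and $0<h\le\frac18$. Then
\begin{gather}
[g]_{T,h}\le Ch^{-d}[U]_{T+h,h/4},\label{lin1}\\
\|Z_1(t)\|+\|\partial_tZ_1(t)\|\le Ch^{-d}e^{\kappa t}[U]_{T+h,h/4}\qquad\text{for }t<T.\label{lin2}
\end{gather}
The same holds with $f,Z_2,V$ in place of $g,Z_1,U$.
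\end{lemma}

\begin{proof}
Let $0\le\psi\in L^2(Y)$ with $\int\psi\,d\sigma=1$. Let $\varphi\ge0$ equal $1$ on $[-T,T]$ and vanish for $|t|\ge T+h$, with $|\varphi^{(i)}|\le C_ih^{-i}$. Testing \eqref{cyl} with $\varphi Q_h\psi$ and using \eqref{der}, we get
\[
\int_{-T}^T\langle g,Q_h\psi\rangle\,dt\le\int\langle U,\cP(\varphi Q_h\psi)\rangle\,dt\le Ch^{-2m}\int_{-T-h}^{T+h}\langle U,Q_{h/4}\psi\rangle\,dt.
\]
Taking the supremum over $\psi$ gives \eqref{lin1}.

Now let $\varphi\in C_c^\infty(-\infty,T)$, $\psi\in D(L^m)$ and $\Phi=\cK(\varphi\psi)$. By density, \eqref{cyl} may be tested with any smooth compactly supported map from $(-\infty,5)$ to $D(L^m)$. All derivatives of $\Phi$ decay exponentially in $D(L^m)$, so $\eta\Phi$ is also admissible. By Lemma \ref{green}(2), $\cP(\eta\Phi)=\varphi\psi+[\cP,\eta]\Phi$. Hence
\[
\int\langle Z_1,\varphi\psi\rangle\,dt=-\int\langle U,[\cP,\eta]\Phi\rangle\,dt'.
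\]
The commutator is supported in $[T+\frac h2,T+h]$. There, by Lemma \ref{green}(3),
\[
\Phi(t')=\sum_j\int\varphi(t)\,e^{\gamma_j(t'-t)}Q_{t'-T}Q_{T-t}\Gamma_j\psi\,dt.
\]
It follows that, for $t<T$,
\[
Z_1(t)=\sum_je^{-\gamma_jt}Q_{T-t}\Gamma_j\zeta_j,\qquad
\zeta_j=\sum_{l=0}^{2m}\int_{T+h/2}^{T+h}\eta_{jl}(t')B^lQ_{t'-T}U(t')\,dt',
\]
with scalar functions satisfying $|\eta_{jl}|\le Ch^{-2m}$. By \eqref{der}, $\|\zeta_j\|+\|B\zeta_j\|\le Ch^{-d}[U]_{T+h,h/4}$. Since $e^{-\gamma_jt}e^{-\nu(T-t)}\le Ce^{\kappa t}$ for $t<T$, we obtain \eqref{lin2}.
\end{proof}

The last estimate of the next lemma is an elliptic counterpart of Weissler's bound for the semilinear heat equation \cite{We}.

\begin{lemma}\label{nonlinear}
Let $2\le T\le4$, $0<h\le\frac18$ and $X=1+[U]_{T+2h,h/16}$. Then
\begin{equation}\label{n1}
[g]_{T,h}+[f]_{T,h}^p\le Ch^{-d}X.
\end{equation}
The numbers $z_i=\sup_{t<T}e^{-\kappa t}(\|Z_i(t)\|+\|\partial_tZ_i(t)\|)$ satisfy
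\begin{equation}\label{n2}
z_1+z_2^p\le Ch^{-d}X.
\end{equation}
Moreover, for $|t_0|\le T-h$ and $0<s\le h$,
\begin{equation}\label{n3}
s^\alpha\|Q_sU_1(t_0)\|+\big(s^\beta\|Q_sV_1(t_0)\|\big)^p\le Ch^{-d}X.
\end{equation}
\end{lemma}

\begin{proof}
Since $p>1$ and $Q_s1\le1$, Jensen's inequality and \eqref{lin1} give
\[
[V]_{T+h,h/4}^p\le C[g]_{T+h,h/4}\le Ch^{-d}X.
\]
Now \eqref{n1} and \eqref{n2} follow from Lemma \ref{linear}.

Fix $t_0$ and put
\[
M_1=\sup_{0<s\le h}s^\alpha\|Q_sU_1(t_0)\|,\qquad M_2=\sup_{0<s\le h}s^\beta\|Q_sV_1(t_0)\|.
\]
Both are finite because $U_1,V_1$ are bounded. We claim that
\begin{equation}\label{loop}
M_1^q\le C(M_2+z_1^q),\qquad M_2^p\le C(M_1+z_2^p).
\end{equation}
The two proofs are the same, so we give the first, assuming $M_1>0$.

Let $0<s\le h$ and $|t|<s'<\frac s4$, and set $W=Q_{3s/4-s'}U_1(t_0)$. Since $\frac{3s}4-s'\ge\frac s2$, we have $\|W\|\le CM_1s^{-\alpha}$. Also, \eqref{harnack} gives $W\le U_1(t_0+t)\le U(t_0+t)+Cz_1$. Hence
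\begin{equation}\label{Wq}
W^q\le C\big(f(t_0+t)+z_1^q\big).
\end{equation}
Next, $Q_{s'+s/4}W=Q_sU_1(t_0)$. Therefore $Q_{s'+s/4}(W^q)\ge c\,\Psi_s$, where
\[
\Psi_s=\begin{cases}\big(Q_sU_1(t_0)\big)^q,&q\ge1,\\(M_1s^{-\alpha})^{q-1}Q_sU_1(t_0),&q<1.\end{cases}
\]
We used Jensen's inequality in the first case and $W^q\ge c(M_1s^{-\alpha})^{q-1}W$ in the second. By the definition of $V_1$,
\[
Q_{s/4}V_1(t_0)\ge\iint_{|t|<s'<s/4}k(t,s')\,Q_{s'+s/4}f(t_0+t)\,dt\,ds'.
\]
The integral of $k$ over this triangle is comparable to $s^{2m}$. With \eqref{Wq} we obtain
\[
s^{2m}\Psi_s\le C\big(Q_{s/4}V_1(t_0)+s^{2m}z_1^q\big).
\]
Multiply by $s^\beta$, take norms, and use $\beta+2m=q\alpha$. Since $\sup_ss^{q\alpha}\|\Psi_s\|=M_1^q$ in both cases, \eqref{loop} follows.

From \eqref{loop}, $M_1^q\le C(M_1^{1/p}+z_2+z_1^q)$. As $pq>1$, this gives
\[
M_1\le C(1+z_1+z_2^{1/q})\le Ch^{-d}X.
\]
The second inequality in \eqref{loop} then bounds $M_2^p$.
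\end{proof}

\begin{lemma}\label{universal}
For $0<h\le\frac18$ we have $[U]_{3,h}\le Ch^{-d}$.
\end{lemma}

\begin{proof}
Let $T,h,X$ be as in Lemma \ref{nonlinear} and let $0<\rho\le h$. By \eqref{long}, \eqref{n2} and \eqref{n3},
\[
U\le\cK_\rho(\eta g)+H\quad\text{for }|t|\le T-2h,\qquad\text{where }H=C\rho^{-\alpha}h^{-d}X.
\]
Put $q_0=\min(q,1)$. Where $U\ge2H$ we have $U\le2\cK_\rho(\eta g)$. Elsewhere $U\le1+(2H)^{1-q_0}U^q$. So, by \eqref{n1},
\begin{align*}
[U]_{T-2h,h}&\le C+C\rho^2[g]_{T,h}+CH^{1-q_0}[f]_{T,h}\\
&\le C+C\rho^2h^{-d}X+C\rho^{-\alpha}h^{-d}X^{1-q_0+1/p}.
\end{align*}
The last exponent is less than $1$, because $p>1$ and $pq>1$. We may assume $d\ge1$. Take $\rho=\epsilon h^d$ with $0<\epsilon\le1$. Young's inequality gives
\[
[U]_{T-2h,h}\le C_0\epsilon\,[U]_{T+2h,h/16}+C_\epsilon h^{-d_0},
\]
where $C_0$ and $d_0$ do not depend on $\epsilon$. Fix $\epsilon$ so that $C_0\epsilon\le\frac1216^{-d_0}$. Now iterate, with $h_j=16^{-j}h$ and $T_j-2h_j=3+4\sum_{i<j}h_i$. All $T_j+2h_j$ are less than $4$, and $U$ is bounded for $t\le4$. Hence the remainder tends to zero, and $[U]_{3,h}\le2C_\epsilon h^{-d_0}$.
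\end{proof}

For the rest of the paper we fix $T=2$ and $h=\frac18$ in \eqref{split}. We write $f,g$ for $\eta f,\eta g$, which changes nothing for $t\le2$. By Lemmas \ref{nonlinear} and \ref{universal}, $U_1=\cK g$ and $V_1=\cK f$ satisfy
\begin{gather}
\|Z_i(t)\|+\|\partial_tZ_i(t)\|\le Ce^{\kappa t}\qquad\text{for }t<2,\label{Z}\\
\|Q_sU_1(t)\|+\|Q_sV_1(t)\|\le Cs^{-d}\qquad\text{for }|t|\le\tfrac32,\ 0<s\le\tfrac18.\label{smooth}
\end{gather}

\section{A Pohozaev identity and an inequality on rays}
We first choose representatives which can be restricted to rays. Since $Y$ is standard Borel, the positive operators $R(\rho)$ are represented by a kernel $\Pi(\theta;d\rho,d\theta')$ of total mass at most $C$. This means that
\[
\Big(\int_0^\infty R(\rho)\Phi(\rho,\cdot)\,d\rho\Big)(\theta)=\int\Phi(\rho,\theta')\,\Pi(\theta;d\rho,d\theta')\quad\text{for a.e. }\theta,
\]
for every measurable $\Phi\ge0$. The measure $\sigma(d\theta)\Pi(\theta;d\rho,d\theta')$ is symmetric in $\theta$ and $\theta'$, and
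\begin{equation}\label{pointwise}
\cK G(t,\theta)=\int\Big(\int_{t-\rho}^{t+\rho}G(t',\theta')\,dt'\Big)\Pi(\theta;d\rho,d\theta').
\end{equation}
For $\cK_{\rho_0}G$ the integral is restricted to $\rho\le\rho_0$. By \eqref{pointwise} and \eqref{Z}, we may change $U,V$ on a null set so that the following holds for a.e. $\theta$. The functions $U,V,U_1,V_1,Z_1,Z_2$ are Lipschitz in $t<2$. The decomposition \eqref{split} and the definitions of $f,g$ in \eqref{cyl} hold for every $t<2$.

For $\lambda\le0$ define
\begin{gather*}
e_1=\langle f,U\rangle,\qquad e_2=\langle g,V\rangle,\qquad E_i(\lambda)=\int_{-\infty}^\lambda e_i\,dt,\qquad E=E_1+E_2,\\
P=\frac{e_1}{q+1}+\frac{e_2}{p+1},\qquad D=\frac{\delta_2E_1}{q+1}+\frac{\delta_1E_2}{p+1},\qquad
\cM(\lambda)=\int_{-\infty}^\lambda e^{\kappa t}\langle f+g,1\rangle\,dt.
\end{gather*}
The function $J(t,t')=\langle f(t),R(|t-t'|)g(t')\rangle$ is nonnegative and integrable on $\R^2$. Set
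\[
\cT(\lambda)=\iint_{\min(t,t')<\lambda<\max(t,t')}J(t,t')\,dt\,dt'.
\]
For every interval $S\subset(-\infty,0]$, Fubini's theorem gives
\begin{equation}\label{virial}
\int_S\cT\,d\lambda\ge\iint_{S\times S}|t-t'|\,J(t,t')\,dt\,dt'.
\end{equation}
The Pohozaev identity takes the following form.

\begin{lemma}\label{poho}
For $\lambda\le0$ we have $|P(\lambda)-\cT(\lambda)-D(\lambda)|\le C\cM(\lambda)$.
\end{lemma}

\begin{proof}
On almost every ray, $\frac1{q+1}\partial_t(fU)=\frac{\delta_2}{q+1}fU+f\partial_tU$, and similarly for $gV$. Thus
\[
P(\lambda)-D(\lambda)=\int_{-\infty}^\lambda\big(\langle f,\partial_tU\rangle+\langle g,\partial_tV\rangle\big)\,dt.
\]
By \eqref{Z}, the terms with $Z_1,Z_2$ are at most $C\cM(\lambda)$ in absolute value. We have
\[
\partial_tU_1(t)=\int\operatorname{sgn}(t'-t)R(|t-t'|)g(t')\,dt',
\]
and likewise for $V_1$. So the remaining terms add up to
\[
\iint\big(\mathbf 1_{t<\lambda}-\mathbf 1_{t'<\lambda}\big)\operatorname{sgn}(t'-t)\,J(t,t')\,dt\,dt'=\cT(\lambda).\qedhere
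\]
\end{proof}

Next we show that $P-\cT$ is almost nonpositive on average. Let $S$ be a bounded open interval, and let $F,\Phi\ge0$ be continuous on $\overline S$. Define
\[
\Xi_F[\Phi]=\int_0^\infty\sum_I|I|\,\frac{\Phi(\inf I)+\Phi(\sup I)}2\,d\ell,
\]
where $I$ runs over the components of $\{t\in S:F(t)>\ell\}$. Part (1) of the next lemma is a form of the pairing argument of \cite{OAI,M2}.

\begin{lemma}\label{intervals}
Let $F,G\ge0$ be continuous on $\overline S$ and zero outside $\overline S$. For $\rho>0$ put $F_\rho(t)=\int_{t-\rho}^{t+\rho}F$ and $G_\rho(t)=\int_{t-\rho}^{t+\rho}G$.
\begin{itemize}
\item[(1)] We have
\[
\int FG_\rho+\int GF_\rho\le\rho\int F(t)\big(G(t-\rho)+G(t+\rho)\big)\,dt+\Xi_F[G_\rho]+\Xi_G[F_\rho].
\]
\item[(2)] If $\Phi\le\xi F^{1/q}+\xi'$ on $\overline S$, with constants $\xi,\xi'\ge0$ and $q>0$, then
\[
\Xi_F[\Phi]\le\frac q{q+1}\int_S\xi F^{1+1/q}+\xi'\int_SF+|S|\sum_{t\in\partial S}\xi F(t)^{1+1/q}.
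\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $I,I'$ be bounded intervals with midpoints $x,x'$. Consider the polygon $O=\{(t,t')\in I\times I':|t-t'|<\rho\}$, and put $l_\pm=|I\cap(I'\pm\rho)|$. The divergence theorem for the field $(t-x,t'-x')$ on $O$ gives
\begin{align*}
2|O|={}&\frac{|I|}2\sum_{t\in\partial I}|I'\cap(t-\rho,t+\rho)|+\frac{|I'|}2\sum_{t'\in\partial I'}|I\cap(t'-\rho,t'+\rho)|\\
&+\rho(l_++l_-)-(x-x')(l_+-l_-).
\end{align*}
The overlap of two intervals of given lengths is a nonincreasing function of the distance between their midpoints. Hence $(x-x')(l_+-l_-)\ge0$, and we drop this term. Now sum over the components $I$ of $\{F>\ell\}\cap S$ and $I'$ of $\{G>\ell'\}\cap S$, and integrate in $\ell$ and $\ell'$.

(2) At an endpoint $t$ of $I$, either $F(t)=\ell$, or $t\in\partial S$ and $F(t)>\ell$. The endpoints of the first kind contribute to $\Xi_F[F^{1/q}]$ at most
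\[
\int_0^\infty\ell^{1/q}\,|\{F>\ell\}|\,d\ell=\frac q{q+1}\int_SF^{1+1/q}.
\]
A point $t\in\partial S$ is an endpoint of exactly one $I$ for each $\ell<F(t)$, so it contributes at most $|S|F(t)^{1+1/q}$. Finally $\Xi_F[1]=\int_SF$.
\end{proof}

In the next two lemmas we assume $0<\varepsilon\le\frac18$ and $-1\le\tau<\tau+3\varepsilon\le0$, and we write
\[
E_*=E(\tau+3\varepsilon)-E(\tau),\qquad\cM_*=\cM(\tau+3\varepsilon).
\]

\begin{lemma}\label{pressure}
There is an interval $S\subset(\tau,\tau+3\varepsilon)$ with $|S|\ge\varepsilon$ such that
\[
\int_S(P-\cT)\,d\lambda\le C\varepsilon E_*+C\varepsilon^{-d}\cM_*.
\]
\end{lemma}

\begin{proof}
We take $S=(\lambda_1,\lambda_2)$ with $\lambda_1\in(\tau,\tau+\varepsilon)$ and $\lambda_2\in(\tau+2\varepsilon,\tau+3\varepsilon)$, and put $S'=(\lambda_1+2\varepsilon^2,\lambda_2-2\varepsilon^2)$. By averaging in $\lambda_1$ and $\lambda_2$, we can choose them so that
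\begin{equation}\label{ends}
\varepsilon^2\sum_{t\in\partial S}(e_1+e_2)(t)+\int_{S\setminus S'}(e_1+e_2)\,dt\le C\varepsilon E_*.
\end{equation}
On $\overline S$ define
\[
\phi(t)=\min\big\{1,\ \varepsilon+\varepsilon^{-2}\operatorname{dist}(t,\partial S)\big\},\qquad F=\phi^qf,\qquad G=\phi g,
\]
and extend $F,G$ by zero. Let $\rho_0=\varepsilon^4$, $\widetilde U=\cK_{\rho_0}G$ and $\widetilde V=\cK_{\rho_0}F$.

Apply Lemma \ref{intervals}(1) to $F(\cdot,\theta)$ and $G(\cdot,\theta')$, and integrate against $\sigma(d\theta)\Pi(\theta;d\rho,d\theta')$ over $\rho\le\rho_0$. All terms are measurable, because $F$ and $G$ are continuous in $t\in\overline S$. Using the symmetry of this measure, the bounds $F\le f$, $G\le g$, and \eqref{virial}, we get
\begin{equation}\label{pair}
\int_S\big(\langle F,\widetilde U\rangle+\langle G,\widetilde V\rangle\big)\,dt\le\int_S\cT\,d\lambda+\int_Y\big(\Xi_F[\widetilde U]+\Xi_G[\widetilde V]\big)\,d\sigma.
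\end{equation}

We first estimate the right side. If $t,t'\in\overline S$ and $|t-t'|\le\rho_0$, then $\phi(t')\le\phi(t)+\varepsilon^2\le(1+\varepsilon)\phi(t)$. By \eqref{Z} it follows that, on $\overline S$,
\[
\widetilde U\le(1+\varepsilon)\phi U+C,\qquad
\widetilde V\le(1+\varepsilon)^q\phi^qV+C\le(1+\varepsilon)^q\phi^{1/p}V+C.
\]
The last step uses $pq>1$ and $\phi\le1$. Now
\[
\phi U=(w_2e^{\delta_2t})^{-1/q}F^{1/q},\qquad\phi^{1/p}V=(w_1e^{\delta_1t})^{-1/p}G^{1/p},
\]
and $e^{\delta_it}$ varies on $\overline S$ by a factor of at most $1+C\varepsilon$. So there are $\xi_1,\xi_2$, depending only on $\theta$, such that on $\overline S$
\begin{alignat*}{2}
\widetilde U&\le\xi_1F^{1/q}+C,&\qquad\xi_1F^{1+1/q}&\le(1+C\varepsilon)\,\phi fU,\\
\widetilde V&\le\xi_2G^{1/p}+C,&\qquad\xi_2G^{1+1/p}&\le(1+C\varepsilon)\,\phi gV.
\end{alignat*}
We apply Lemma \ref{intervals}(2) on almost every ray. Since $\phi=\varepsilon$ on $\partial S$ and $|S|\le3\varepsilon$, the boundary terms are controlled by \eqref{ends}. Hence
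\begin{equation}\label{upper}
\int_Y\big(\Xi_F[\widetilde U]+\Xi_G[\widetilde V]\big)\,d\sigma\le\int_S\Big(\frac{q\,e_1}{q+1}+\frac{p\,e_2}{p+1}\Big)dt+C\varepsilon E_*+C\cM_*.
\end{equation}

We turn to the left side of \eqref{pair}. For $t\in S'$ we have $\phi=1$ on $[t-\rho_0,t+\rho_0]$. So \eqref{long}, \eqref{Z} and \eqref{smooth} give
\[
\widetilde U=U-Z_1-\cK^{\rho_0}g\ge U-C\varepsilon^{-d}\quad\text{on }S',
\]
and similarly for $\widetilde V$. With \eqref{ends} this yields
\begin{equation}\label{lower}
\int_S\big(\langle F,\widetilde U\rangle+\langle G,\widetilde V\rangle\big)\,dt\ge\int_S(e_1+e_2)\,dt-C\varepsilon E_*-C\varepsilon^{-d}\cM_*.
\end{equation}
Inserting \eqref{upper} and \eqref{lower} into \eqref{pair} proves the lemma.
\end{proof}

\section{Nonexistence of positive solutions}
One of $\delta_1,\delta_2$ may be negative. To use \eqref{sub} we therefore have to compare the two energies.

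\begin{lemma}\label{balance}
We have $|E_1(\tau)-E_2(\tau)|\le CE_*+C\varepsilon^{-d}\cM_*$.
\end{lemma}

\begin{proof}
Let $I(t,t')=\langle f(t),K(t-t')g(t')\rangle\ge0$. By \eqref{Z}, up to errors of size $C\cM_*$, the energies $E_1(\tau)$ and $E_2(\tau)$ are the integrals of $I$ over $\{t<\tau\}$ and $\{t'<\tau\}$. So it suffices to bound the integrals of $I$ over $\{t<\tau<t'\}$ and $\{t'<\tau<t\}$. We treat the first, since the second is symmetric.

The part with $t'<\tau+3\varepsilon$ is at most
\[
\int_\tau^{\tau+3\varepsilon}\langle g,V_1\rangle\,dt'\le E_*+C\cM_*.
\]
For the other part, fix $t<\tau$ and put $\lambda=\tau+\varepsilon$, $s=\lambda-t\ge\varepsilon$. By Lemma \ref{green}(5) with $s'=\varepsilon$, and then by Lemma \ref{poisson} and \eqref{smooth},
\begin{align*}
\int_{\tau+3\varepsilon}^\infty K(t'-t)g(t')\,dt'&\le C\varepsilon^{1-m}e^{(m-1)s}Q_sU_1(\lambda)\\
&\le C\varepsilon^{1-m}e^{-\kappa s}\|Q_\varepsilon U_1(\lambda)\|\le C\varepsilon^{-d}e^{\kappa t}.
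\end{align*}
Multiplying by $f(t)$ and integrating, we get at most $C\varepsilon^{-d}\cM_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $R=e^5$, and let $\varepsilon,\tau,S$ be as in Lemma \ref{pressure}. For $\lambda\in S$, Lemma \ref{poho} gives
\[
D(\tau)\le D(\lambda)+CE_*\le P(\lambda)-\cT(\lambda)+CE_*+C\cM_*.
\]
Averaging over $S$ and using Lemma \ref{pressure}, we get $D(\tau)\le CE_*+C\varepsilon^{-d}\cM_*$. By \eqref{deltas}, $|D-\frac\delta2E|\le C|E_1-E_2|$. Since $\delta>0$, Lemma \ref{balance} gives
\begin{equation}\label{almost}
E(\tau)\le CE_*+C\varepsilon^{-d}\cM_*.
\end{equation}

Let $0<\epsilon\le1$. Separating the cases $\epsilon U\ge e^{\kappa t}$ and $\epsilon U<e^{\kappa t}$, we see that
\[
e^{\kappa t}f\le\epsilon fU+\Lambda\epsilon^{-q}e^{(N+b_2)t}.
\]
The analogous bound holds for $g$. As $N+b_i>0$ and $p\ge q$,
\[
\cM_*\le\epsilon\big(E(\tau)+E_*\big)+C\epsilon^{-p}\sigma(Y).
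\]
Take $\epsilon=c\,\varepsilon^d$ with $c$ small. Then \eqref{almost} becomes
\[
E(\tau)\le C_1\big(E(\tau+3\varepsilon)-E(\tau)\big)+C\varepsilon^{-d_1}\sigma(Y).
\]
As in Widman's hole filling argument \cite{Wi}, we rewrite this as
\[
E(\tau)\le\vartheta E(\tau+3\varepsilon)+C\varepsilon^{-d_1}\sigma(Y),\qquad\vartheta=\frac{C_1}{1+C_1}<1.
\]
Choose $\chi\in(0,1)$ with $\vartheta\chi^{-d_1}<1$. Iterate with $\varepsilon_j=\frac18(1-\chi)\chi^j$, $\tau_0=-1$ and $\tau_{j+1}=\tau_j+3\varepsilon_j$. All $\tau_j$ are negative and $E(0)<\infty$, so
\[
E(-1)\le C\sigma(Y).
\]
In the original variables, $E(-1)=\int_{\cC_{1/e}}(w_2r^{b_2}u^{q+1}+w_1r^{b_1}v^{p+1})\,d\mu$. This proves \eqref{local} for $R=e^5$.

For general $R$, define $\alpha_1,\beta_1$ by $\alpha_1+2m+b_1=p\beta_1$ and $\beta_1+2m+b_2=q\alpha_1$. With $l=e^{-5}R$, the pair $l^{\alpha_1}u(lr,\theta)$, $l^{\beta_1}v(lr,\theta)$ solves \eqref{main} in $\cC_{e^5}$. Its energy in $\cC_{1/e}$ is $l^{\omega'}$ times the energy of $(u,v)$ in $\cC_{e^{-6}R}$, where
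\[
\omega'=(q+1)\alpha_1-N-b_2=(p+1)\beta_1-N-b_1=\alpha_1+\beta_1+2m-N.
\]
These relations give $\delta=\omega'\big(1-\frac1{p+1}-\frac1{q+1}\big)$. Thus $\omega'=\omega$, and \eqref{local} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $R\to\infty$ in \eqref{local}.
\end{proof}

\section{Appendix}
We deduce Theorem \ref{thm3} by checking that its solutions satisfy Definition \ref{def}. As in \cite{HL}, put $z_i=2\sqrt{y_i}$. Then
\[
A=\Delta_x+\sum_{i=1}^k\Big(\partial_{z_i}^2+\frac{2a_i-1}{z_i}\partial_{z_i}\Big)=w^{-1}\operatorname{div}(w\nabla\,\cdot),\qquad w=\prod_{i=1}^kz_i^{2a_i-1}.
\]
Let $Y$ be the part of the unit sphere of $\R^{n+k}$ where all $z_i>0$, and let $d\sigma=w\,dS$. This measure is finite because $a_i>0$. The closure of the form $\int_Y|\nabla\psi|^2d\sigma$, defined on $C^1(\overline Y)$, is a Dirichlet form. Let $L$ be its operator. In polar coordinates,
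\[
A=\partial_r^2+\frac{N-1}r\partial_r-\frac1{r^2}L_0,\qquad L_0=-w^{-1}\operatorname{div}_Y(w\nabla_Y\,\cdot).
\]

Let $F$ be $C^2$ in the variables $(x,y)$ up to the boundary. The operators $A$ and $r\partial_r=x\cdot\nabla_x+2y\cdot\nabla_y$ have polynomial coefficients in $(x,y)$, so $L_0F$ is locally bounded. Also $\partial_{z_i}F=O(z_i)$. Hence the flux of $w\nabla_YF(r,\cdot)$ through $Y\cap\{z_i=\epsilon\}$ is $O(\epsilon^{2a_i})$, which tends to zero. Integration by parts shows that $F(r,\cdot)\in D(L)$ and $LF=L_0F$. Therefore
\[
\int F\,A(\varphi\psi)\,d\mu=\int(AF)\,\varphi\psi\,d\mu\qquad\text{for }\varphi\in C_c^\infty(0,\infty),\ \psi\in D(L).
\]
If $\psi\in D(L^m)$ and $j<m$, then $A^j(\varphi\psi)$ is a finite sum of such products, and $A^ju$, $A^jv$ are $C^2$ in $(x,y)$. So the identity can be applied $m$ times. It follows that $(u,v)$ is a solution in $\cC_\infty$ with $b_i=0$ and $w_i=1$, and Theorem \ref{thm1} gives Theorem \ref{thm3}.

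\end{document}
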